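\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\allowdisplaybreaks

\begin{document}
\title{A $C^m$ Whitney Extension Theorem for Horizontal Curves in Carnot Groups of Step $2$ and Higher}
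\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the jets that extend to $C^m$ horizontal curves in an arbitrary step~$2$ Carnot group. More generally, we give an $A/V$ condition that is necessary in every Carnot group and, for $m\geq2$, determine exactly the groups in which it is sufficient. They include groups of every step. We also prove that no semialgebraic condition on pairs of jets characterizes extendability in all groups of step~$3$, even in all pliable ones, and that no o-minimal condition does so in step~$5$.
\end{abstract}

\section{Introduction}

Whitney \cite{W} showed that a jet of order $m$ on a compact set $K\subseteq\R$ comes from a $C^m$ function exactly when it satisfies the conclusion of Taylor's theorem. When the target is a Carnot group, one asks in addition that the extension be horizontal. The first layer of the curve then determines all the others, and the prescribed values impose integral constraints on each gap of $K$.

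For $m=1$, Zimmerman \cite{Z1} solved the problem in the Heisenberg group. Juillet and Sigalotti \cite{JS} proved that the natural $C^1$ statement holds precisely in the pliable Carnot groups, among which are all groups of step~$2$. See \cite{SS} for sub-Riemannian manifolds, and \cite{SZ2,JSS,SZ3} for directional versions and recent work on pliability.

For $m\geq2$, Pinamonti, Speight and Zimmerman \cite{PSZ} treated the Heisenberg group. They found that an area discrepancy $A$ must be small compared with a velocity term $V$. Their theorem has since been applied to Lusin approximation \cite{CPS} and adapted to other regularity classes and to data without derivatives \cite{SZ1,Z2,PSZ2}. Shibahara \cite{Sh} showed that imposing the $A/V$ condition on each vertical coordinate separately is insufficient, and found a condition that works in the free groups of step~$2$. To our knowledge, these are the only nonabelian groups in which a characterization was known for $m\geq2$.

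We study the problem in an arbitrary Carnot group. As a coordinate-free Taylor polynomial we use the horizontal lift of the Taylor polynomial of the first layer. We compare the jet with this curve and test the discrepancy against all covectors. This gives an $A/V$ condition that is necessary in every Carnot group (Proposition~\ref{necessity}). Our main results are as follows.
\begin{itemize}
\item The condition is sufficient in \emph{every} group of step~$2$ and for every $m$. In this case it takes a short explicit form (Theorem~\ref{main2}).
\item For $m\geq2$, the condition is sufficient in a Carnot group \emph{if and only if} the group has an algebraic property that we call quadratic pliability (Theorem~\ref{main}). The property does not depend on $m$, and there are groups of every step that have it. In all other groups, the condition is still sufficient for jets that move in quadratically pliable directions.
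\item One would like a theorem of the same kind in all Carnot groups, or at least in all pliable ones, perhaps with a more elaborate condition. This is impossible (Theorem~\ref{wild}). For $m\geq2$, a free Carnot group with at least three generators admits a semialgebraic criterion on pairs of jets if and only if its step is at most~$2$. From step~$5$ on, it admits no criterion definable in an o-minimal structure. For $m\geq3$, there is a pliable group of step~$3$ with no semialgebraic criterion.
\end{itemize}
We do not classify the groups that admit some semialgebraic criterion other than ours. In the Engel group, for instance, our theorem does not cover jets moving in the abnormal direction.

As in \cite{PSZ,Sh}, we fill each gap of $K$ separately, and we use perturbations with no first order effect as in \cite{Sh}. The induction on the number of generators in \cite{Sh} is replaced by a duality argument and a uniform open mapping estimate. The link between openness of the endpoint map and the index of its Hessian is due to Agrachev and Sarychev \cite{ASa}; see \cite[Chapter~20]{AS}, and \cite{AL,R} for square root estimates. Quadratic pliability is a form of the failure of the Goh and generalized Legendre conditions of that theory. The negative results rely on rigidity of horizontal curves \cite{BH}, whose relevance to Whitney's problem was observed in \cite{JS}. They are in the spirit of the nonsubanalytic spheres of \cite{ABCK}.

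Section~\ref{prelim} fixes notation and reduces the problem to pairs of points. Section~\ref{natural} introduces the $A/V$ condition and quadratic pliability, and gives a counterexample whenever the latter fails. Section~\ref{nec} states the extension theorems and proves necessity, and Section~\ref{suff} proves sufficiency. Section~\ref{obstr} contains the negative results.

\section{Preliminaries}\label{prelim}

\subsection{Classical Whitney Extension Theorem}
Fix $m\geq1$ and a compact set $K\subseteq\R$. A \emph{jet} of order $m$ is a family $F=(F^k)_{k=0}^m$ of continuous maps from $K$ to a Euclidean space. We write $F(a)$ for $F^0(a)$. A $C^m$ map $f$ on $\R$ \emph{extends} $F$ if $D^kf|_K=F^k$ for $0\leq k\leq m$. We call $F$ a \emph{Whitney field} if
\[
F^k(b)-\sum_{l=0}^{m-k}\frac{F^{k+l}(a)}{l!}(b-a)^l=o(|b-a|^{m-k}),\qquad 0\leq k\leq m,
\]
uniformly as $|b-a|\to0$ with $a,b\in K$.

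\begin{theorem}[\cite{W}]\label{whitney}
A jet has a $C^m$ extension if and only if it is a Whitney field.
\end{theorem}

\begin{remark}\label{sparse}
Let $K$ have $0$ as its only accumulation point and let $f$ be of class $C^m$. Suppose that for all $k$ we have $F^k(0)=D^kf(0)$ and $F^k(t)-D^kf(t)=o(\operatorname{dist}(t,K\setminus\{t\})^m)$ as $t\to0$. Directly from the definition, $F$ is then a Whitney field.
\end{remark}

\subsection{Carnot Groups}
Let $\G$ be a Carnot group of step $s$, with Lie algebra $\g=V_1\oplus\dots\oplus V_s$ of dimension $n$. Thus $[V_1,V_k]=V_{k+1}$, where $V_{s+1}=0$. We identify $\G$ with $\g$ by the exponential map and fix an inner product making the layers orthogonal. Let $\pi_k$ be the projection onto $V_k$ and let $\delta_\sigma=\sum_k\sigma^k\pi_k$ be the dilations. Elements of $V_k^*$ are extended by zero to the other layers.

An absolutely continuous curve $\gamma$ with left logarithmic derivative $u$ satisfies
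\begin{equation}\label{ode}
\gamma'=u+\tfrac12[\gamma,u]+\tfrac1{12}[\gamma,[\gamma,u]]+\cdots,
\end{equation}
where the sum is finite. The curve is \emph{horizontal} if $u$ takes values in $V_1$. In that case $u=x'$ with $x=\pi_1\gamma$; we call $u$ the \emph{control} of $\gamma$, and $\gamma$ a \emph{lift} of $x$. Lifts of $C^m$ curves are $C^m$, and lifts of polynomial curves are polynomial. Differentiating \eqref{ode} gives polynomial maps $\Psi_k$ such that every $C^m$ horizontal curve satisfies
\begin{equation}\label{psi}
D^k\gamma=\Psi_k(\gamma,Dx,\dots,D^kx),\qquad 1\leq k\leq m.
\end{equation}

For a $\g$-valued jet $F$ and $a\in K$, set
\[
P_a(t):=\sum_{k=0}^m\frac{\pi_1F^k(a)}{k!}(t-a)^k .
\]
The \emph{Taylor curve} $T_a$ is the lift of $P_a$ with $T_a(a)=F(a)$. We call $F$ \emph{horizontal} if $F^k(a)=D^kT_a(a)$ for all $a\in K$ and $k\leq m$, that is, if $F$ satisfies the relations \eqref{psi}. For $a<b$ in $K$, the \emph{discrepancy} is
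\[
A(a,b):=T_a(b)^{-1}\cdot F(b).
\]

\subsection{The Endpoint Map}
For $u\in L^1([0,1],V_1)$, let $\gamma_u$ be the horizontal curve with control $u$ starting at $0$. Set
\[
E(u):=\gamma_u(1),\qquad \cE_u(w):=E(u)^{-1}\cdot E(u+w),\qquad M_u(t):=\Ad\big(E(u)^{-1}\cdot\gamma_u(t)\big),
\]
\[
L_uw:=\int_0^1M_u(t)w(t)\,dt,\qquad Q_u(w):=\frac12\iint_{0<t'<t<1}[M_u(t')w(t'),M_u(t)w(t)]\,dt'\,dt.
\]
The matrix $M_u(t)$ is a polynomial in iterated integrals of $u$, so $L_u$ and $Q_u$ depend continuously on $u\in L^1$. The curve $E(u)^{-1}\gamma_{u+w}\gamma_u^{-1}E(u)$ runs from $0$ to $\cE_u(w)$ and has left logarithmic derivative $M_uw$. Integrating \eqref{ode} therefore gives
\begin{equation}\label{expansion}
\cE_u(w)=L_uw+Q_u(w)+O(\|w\|_{L^1}^3),
\end{equation}
uniformly for $u$ and $w$ in bounded subsets of $L^1$. We write
\[
\cD:=C_c^\infty((0,1),V_1),\qquad \|w\|:=\max_{0\leq k\leq m-1}\,\max_{[0,1]}|D^kw|.
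\]

\begin{lemma}\label{chow}
For every smooth control $u$ and every $z\in\G$, there is $w\in\cD$ with $\cE_u(w)=z$. It can be chosen so that $\|w\|\to0$ as $\|u\|+|z|\to0$.
\end{lemma}
\begin{proof}
By \cite[Lemma~1.40]{FS}, there are $N$ and $C$ such that every $g\in\G$ is a product $Y_1\cdots Y_N$ with $Y_j\in V_1$ and $|Y_j|\leq C\sum_k|\pi_kg|^{1/k}$. Fix a smooth function $\chi$ equal to $1$ near $0$ and $1$, and to $0$ on $[1/3,2/3]$. Fix bump functions $\chi_1,\dots,\chi_N$ of integral $1$ with consecutive disjoint supports in $(1/3,2/3)$. Let $g_1$ and $g_2$ be the endpoints of the controls $\chi u1_{[0,1/2]}$ and $\chi u1_{[1/2,1]}$. Factor $g_1^{-1}E(u)zg_2^{-1}=Y_1\cdots Y_N$ and take $w=(\chi-1)u+\sum_j\chi_jY_j$.
\end{proof}

\subsection{Reduction to Pairs of Points}
Let $F$ be a horizontal jet and let $a<b$ lie in $K$. A \emph{bridge} is a $C^m$ horizontal curve $\gamma$ on $[a,b]$ with $D^k\gamma=F^k$ at $a$ and $b$ for $0\leq k\leq m$. Its \emph{cost} is $\max_{[a,b]}|D^m(\pi_1\gamma-P_a)|$. Let $\rho(a,b)$ be the infimum of the costs of all bridges. We normalize by setting
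\begin{equation}\label{normal}
\begin{gathered}
h:=b-a,\qquad \sigma:=h^m+h\max_{[a,b]}|P_a'|,\qquad \theta:=h^m/\sigma,\\
p(t):=\frac h\sigma P_a'(a+ht),\qquad \hat A:=\delta_{1/\sigma}A(a,b).
\end{gathered}
\end{equation}
Then $0<\theta\leq1$ and $\max_{[0,1]}|p|=1-\theta$. Each $C^m$ horizontal curve on $[a,b]$ starting at $F(a)$ has the form $\gamma(a+ht)=F(a)\cdot\delta_\sigma\gamma_{p+w}(t)$ with $w\in C^{m-1}$, and $T_a$ corresponds to $w=0$. By \eqref{psi}, $\gamma$ is a bridge if and only if $\cE_p(w)=\hat A$ and
\begin{equation}\label{bdry}
D^{k-1}w(0)=0,\qquad D^{k-1}w(1)=\theta h^{k-m}D^k(P_b-P_a)(b),\qquad 1\leq k\leq m.
\end{equation}
Its cost is then $\max|D^{m-1}w|/\theta=\|w\|/\theta$. Bridges always exist, by Lemma~\ref{chow}.

The following lemma is the gluing argument of \cite{PSZ}.

\begin{lemma}\label{glue}
Let $F$ be a horizontal Whitney field, and let $(a_l,b_l)$ be the bounded components of $\R\setminus K$. The following are equivalent:
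\begin{enumerate}
\item $F$ extends to a $C^m$ horizontal curve;
\item $\rho(a,b)\to0$ uniformly as $b-a\to0$;
\item $\rho(a_l,b_l)\to0$ as $l\to\infty$, or there are finitely many components.
\end{enumerate}
\end{lemma}
\begin{proof}
Uniform continuity of the $m$-th derivative shows that (1) implies (2), and clearly (2) implies (3). Assume (3) and choose bridges $\gamma_l$ on $[a_l,b_l]$ with costs tending to $0$. Since $b_l-a_l\to0$, \eqref{ode} and \eqref{psi} give $\max_{[a_l,b_l]}|D^k\gamma_l-F^k(a_l)|\to0$ for $k\leq m$.

Let $f$ be an extension given by Theorem~\ref{whitney}. The functions $\gamma_l-f$, extended by zero outside $[a_l,b_l]$, are $C^m$ on $\R$. They live on disjoint open intervals and their $C^m$ norms tend to $0$. Hence $f+\sum_l(\gamma_l-f)$ is a $C^m$ extension of $F$. It is horizontal on each gap, and also at the points of $K$ because $F$ is horizontal. Outside $[\min K,\max K]$, replace it by $T_{\min K}$ and $T_{\max K}$.
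\end{proof}

\section{A Natural Generalization and a Counterexample}\label{natural}

\subsection{The $A/V$ Condition in a Carnot Group}
With $h$ and $\sigma$ as in \eqref{normal}, define for $\lambda\in\g^*$
\[
V(a,b;\lambda):=h^m\max_{t\in[a,b]}\Big|\big(\lambda\circ\Ad(T_a(b)^{-1}\cdot T_a(t))\big)|_{V_1}\Big|+h^{2m}\sigma^{-2}|\lambda\circ\delta_\sigma| .
\]
The two terms measure the first and second order effects on $\lambda$ of a perturbation of $P_a$ of size $h^m$.

\begin{definition}\label{AV}
A jet $F$ satisfies the \emph{$A/V$ condition} if
\[
\sup_{\lambda\in\g^*\setminus\{0\}}\frac{|\lambda(A(a,b))|}{V(a,b;\lambda)}\to0\quad\text{uniformly as } b-a\searrow0 \text{ with } a,b\in K.
\]
\end{definition}

Set $|\mu|_p:=\max_{t\in[0,1]}|(\mu\circ M_p(t))|_{V_1}|$ for $\mu\in\g^*$. We have $\Ad(T_a(b)^{-1}T_a(a+ht))=\delta_\sigma M_p(t)\delta_{1/\sigma}$. Substituting $\lambda=\mu\circ\delta_{1/\sigma}$ turns the $A/V$ condition into
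\begin{equation}\label{AVn}
|\mu(\hat A)|\leq\epsilon\,\big(\theta|\mu|_p+\theta^2|\mu|\big)\quad\text{for all }\mu\in\g^*,
\end{equation}
where $\epsilon\to0$ uniformly as $h\to0$.

\begin{question}\label{question}
In which Carnot groups does every horizontal Whitney field satisfying the $A/V$ condition extend to a $C^m$ horizontal curve?
\end{question}

\subsection{Quadratic Pliability}

\begin{definition}\label{qp}
A vector $X\in V_1$ is \emph{obstructed} if there are $k\geq2$ and $\nu\in V_k^*\setminus\{0\}$ such that $\nu([X,V_{k-1}])=0$ and the bilinear form
\[
B(Y,Z):=\nu\big([Y,\ad_X^{k-2}Z]\big),\qquad Y,Z\in V_1,
\]
is symmetric and positive semidefinite (possibly zero). Otherwise $X$ is \emph{quadratically pliable}. The group $\G$ is \emph{quadratically pliable} if every nonzero $X\in V_1$ is.
\end{definition}

The notion is unchanged when $X$ is multiplied by a nonzero scalar. For $k=2$, the form $B$ is skew-symmetric and nonzero, so an obstruction requires $k\geq3$. Hence \emph{every group of step $2$ is quadratically pliable}. More generally, $X$ is quadratically pliable whenever $[X,V_{k-1}]=V_k$ for all $k\geq3$. In the Engel group, where $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$, the obstructed vectors are the multiples of $X_2$.

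\begin{example}\label{example}
For each $s\geq3$ there is a quadratically pliable group of step $s$ with $\dim V_s=1$. Let $\mathcal P_d$ be the space of real polynomials in $y$ of degree at most $d$, and let $f_i$ be the coefficient of $y^i$ in $f$. Put $e=2s$ and
\[
V_1:=\mathcal P_{2e},\qquad V_k:=(\mathcal P_{2e(s-k)})^*\quad(2\leq k\leq s),\qquad \beta(f,g):=\sum_{l=0}^ef_{le+e-1}\,g_{e+l}.
\]
For $Y,Z\in V_1$ and $\ell\in V_k$ with $2\leq k<s$, define
\[
[Y,Z](f):=\beta(fY,Z)-\beta(fZ,Y),\qquad [Y,\ell](f):=\ell(Yf).
\]
Let $V_s$ be central and let $V_2\oplus\dots\oplus V_s$ be abelian. The cyclic sum of $[X,[Y,Z]](f)=\beta(fXY,Z)-\beta(fXZ,Y)$ vanishes, and $[Y,[Z,\ell]]=[Z,[Y,\ell]]$. So the Jacobi identity holds.

For $0\leq i<e$ and $0\leq l\leq e$ we have $[y^i,y^{e+l}](f)=f_{le+e-1-i}$. These brackets give all coefficients of $f$ up to degree $e^2+e-1\geq2e(s-2)$, so $[V_1,V_1]=V_2$. Finally, multiplication by a nonzero polynomial $X$ is injective, so $[X,V_{k-1}]=V_k$ for all $k\geq3$.
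\end{example}

We record how $B$ is related to the endpoint map. Let $\nu\in V_k^*$ with $k\geq2$ and $\nu\circ\ad_X=0$. Then $\nu([\ad_XY,Z])=-\nu([Y,\ad_XZ])$ for all $Y,Z\in\g$. Hence $B$ is symmetric for odd $k$ and skew-symmetric for even $k$. For the constant control $X$ we have $M_X(t)=e^{(t-1)\ad_X}$, and $\nu$ is invariant under these automorphisms. Thus $\nu\circ L_X=0$ and
\begin{equation}\label{hess}
\nu(Q_X(w))=\frac12\iint_{t'<t}\frac{(t-t')^{k-2}}{(k-2)!}B(w(t'),w(t))\,dt'\,dt=\frac12\int_0^1B(\cI^{k-1}w,w),
\end{equation}
where $\cI w(t):=\int_0^tw$.

\subsection{A Counterexample in Each Obstructed Direction}

\begin{proposition}\label{counter}
Let $m\geq2$ and let $X\neq0$ be obstructed. There is a horizontal Whitney field with $P_a'\equiv X$ for all $a$ that satisfies the $A/V$ condition and has no $C^m$ horizontal extension.
\end{proposition}
\begin{proof}
Take $k$ and $\nu$ as in Definition~\ref{qp}. We first show that, for a suitable sign, $\lambda=\pm\nu$ satisfies
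\begin{equation}\label{semidef}
\lambda\circ L_X=0\qquad\text{and}\qquad\lambda\circ Q_X\geq0\ \text{ on }\ker L_X.
\end{equation}
If $k$ is even, then $B=0$ and this follows from \eqref{hess}. Let $k=2j+1$. The terms of $L_Xw=\sum_{i\geq1}(-\ad_X)^{i-1}\cI^iw(1)$ lie in different layers. So if $L_Xw=0$, they all vanish, and $B(\cdot,\cI^iw(1))=0$ for $1\leq i\leq j$. We may therefore integrate by parts $j$ times in \eqref{hess} without boundary terms. The result is $\frac12(-1)^j\int B(\cI^jw,\cI^jw)$, so $\lambda=(-1)^j\nu$ satisfies \eqref{semidef}.

Choose $Z\in V_k$ with $\lambda(Z)=-1$, and set $N:=k+3(m-1)>m$. On $K:=\{0\}\cup\{2^{-i}:i\geq1\}$, let $F$ be the horizontal jet with
\[
F(a)=(aX)\cdot(a^NZ),\qquad P_a(t)=tX.
\]
At the point $a$, it differs by $O(a^N)$ from the jet of the line $t\mapsto tX$. So it is a Whitney field by Remark~\ref{sparse}. For $a<b$ in $K$ we have $b\leq2h$ and
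\[
A(a,b)=(-hX)\cdot(-a^NZ)\cdot(hX)\cdot(b^NZ).
\]
Hence $\delta_{1/h}A(a,b)=O(h^{3(m-1)})$. Here $\sigma$ is comparable to $h$ and $\theta$ to $h^{m-1}$, which tends to $0$. Thus $\hat A=O(\theta^3)$ and \eqref{AVn} holds.

Suppose that $\gamma$ is a $C^m$ horizontal extension. For $h=2^{-i}$, put $\eta:=h^{m-1}$ and $w(t):=(\pi_1\gamma)'(ht)-X$. Then $\|w\|_{L^1}=o(\eta)$ and $\cE_X(w)=\eta^3Z$. By \eqref{expansion}, $L_Xw=o(\eta^2)$. As $L_X$ has finite rank, there is $\tilde w\in\ker L_X$ with $\|w-\tilde w\|_{L^1}=o(\eta^2)$. Now \eqref{expansion} and \eqref{semidef} give
\[
-\eta^3=\lambda(\cE_X(w))=\lambda(Q_X(\tilde w))+o(\eta^3)\geq o(\eta^3),
\]
which is false for small $h$.
\end{proof}

\section{Necessity}\label{nec}

\subsection{Our Main Theorems}
The following theorem answers Question~\ref{question}.

\begin{theorem}\label{main}
Let $\G$ be a quadratically pliable Carnot group, let $m\geq1$, and let $F$ be a $\g$-valued jet of order $m$ on a compact set $K\subseteq\R$. Then $F$ extends to a $C^m$ horizontal curve in $\G$ if and only if
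\begin{enumerate}
\item $F$ is a Whitney field,
\item $F$ is horizontal,
\item $F$ satisfies the $A/V$ condition.
\end{enumerate}
In an arbitrary Carnot group, the same equivalence holds for all jets with the following property:
\begin{itemize}
\item[$(*)$] for each $a\in K$, the vectors $\pi_1F^1(a),\dots,\pi_1F^m(a)$ are not all zero, and the first nonzero one is quadratically pliable.
\end{itemize}
Conversely, if $m\geq2$ and the equivalence holds for all jets in $\G$, then $\G$ is quadratically pliable.
\end{theorem}

The last assertion is Proposition~\ref{counter}. The others are Propositions~\ref{necessity} and~\ref{sufficiency} below.

Suppose now that $\G$ has step $2$. For $\lambda\in V_2^*$, define $J_\lambda:V_1\to V_1$ by $\langle J_\lambda Y,Z\rangle=\lambda([Y,Z])$. Set
\begin{align*}
\mathcal A(a,b)&:=\pi_2F(b)-\pi_2F(a)-\frac12\int_a^b[P_a,P_a']-\frac12[P_a(a),\pi_1F(b)-P_a(b)],\\
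\mathcal V(a,b;\lambda)&:=(b-a)^{2m}|\lambda|+(b-a)^m\int_a^b|J_\lambda P_a'|.
\end{align*}

\begin{theorem}\label{main2}
Let $\G$ be any Carnot group of step $2$ and let $m\geq1$. A jet $F$ of order $m$ on a compact set $K\subseteq\R$ extends to a $C^m$ horizontal curve in $\G$ if and only if it is a horizontal Whitney field and
\begin{equation}\label{AV2}
\sup_{\lambda\in V_2^*\setminus\{0\}}\frac{|\lambda(\mathcal A(a,b))|}{\mathcal V(a,b;\lambda)}\to0\quad\text{uniformly as } b-a\searrow0 \text{ with } a,b\in K.
\end{equation}
\end{theorem}

\begin{remark}
In the Heisenberg group, \eqref{AV2} is the condition of \cite{PSZ}. In a free group of step $2$ we have $V_2=\Lambda^2V_1$, and the coordinates of $\mathcal A$ are the quantities $A_{ij}$ of \cite{Sh}. The condition of \cite{Sh} tests $\mathcal A$ against certain decomposable covectors. It is equivalent to \eqref{AV2} for horizontal Whitney fields, since both characterize extendability.
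\end{remark}

\subsection{$C^m$ Horizontal Curves Satisfy the $A/V$ Condition}

\begin{proposition}\label{necessity}
In any Carnot group, the jet of a $C^m$ horizontal curve on a compact set is a horizontal Whitney field satisfying the $A/V$ condition.
\end{proposition}
\begin{proof}
The jet is a Whitney field by Taylor's theorem, and it is horizontal by \eqref{psi}. The restriction of the curve to $[a,b]$ is a bridge whose cost $\epsilon$ tends to $0$ uniformly as $h\to0$. The corresponding $w$ satisfies $\|w\|=\epsilon\theta$ and $\cE_p(w)=\hat A$. By \eqref{expansion},
\[
|\mu(\hat A)|\leq|\mu(L_pw)|+C|\mu|\|w\|^2\leq\epsilon\theta|\mu|_p+C\epsilon^2\theta^2|\mu|
\]
for all $\mu\in\g^*$. This gives \eqref{AVn}.
\end{proof}

\section{Sufficiency}\label{suff}

\subsection{Outline of the Proof}
On each gap of $K$ we must solve $\cE_p(w)=\hat A$, subject to \eqref{bdry}, with $\|w\|=o(\theta)$. By duality, the $A/V$ condition lets us solve the linearized equation up to an error $o(\theta^2)$. To remove this error we need the endpoint map to be open with a square root estimate. The estimate must be uniform in $p$, although the rank of $L_p$ may jump. We derive it from a lower bound on the index of $Q_p$.

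\subsection{The Index of the Second Variation}

\begin{lemma}\label{index}
Let $p$ be a continuous control such that $p(t_0)$ is quadratically pliable for some $t_0\in(0,1]$. If $\lambda\in\g^*\setminus\{0\}$ and $\lambda\circ L_p=0$, then $\lambda\circ Q_p$ is positive definite on some $(n+1)$-dimensional subspace of $\cD$.
\end{lemma}
\begin{proof}
Let $\cS$ be the set of pairs $(u,\lambda)\in L^1\times\g^*$ such that $\lambda\circ L_u=0$ and $\lambda\circ Q_u$ is not positive definite on any $(n+1)$-dimensional subspace of $\cD$. This set is closed, and it is stable under multiplication of $\lambda$ by positive numbers.

\textbf{Step 1}: Let $(u,\lambda)\in\cS$ with $u$ continuous and $\lambda\neq0$, and let $t_1\in(0,1]$. Let $\nu\in V_k^*$ be the nonzero component of $\lambda\circ M_u(t_1)$ with the least $k$. We claim that $(u(t_1),\nu)\in\cS$.

For $0<\tau<t_1$, put $u_\tau(t):=u(t_1-\tau+\tau t)$. Then
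\[
M_u(t_1-\tau+\tau t)=M_u(t_1)\,\delta_\tau\,M_{u_\tau}(t)\,\delta_{1/\tau}.
\]
Given $w\in\cD$, define $\tilde w\in\cD$ by $\tilde w(t_1-\tau+\tau t)=w(t)$, and by zero outside $[t_1-\tau,t_1]$. A change of variables gives
\[
L_u\tilde w=M_u(t_1)\delta_\tau L_{u_\tau}w,\qquad Q_u(\tilde w)=M_u(t_1)\delta_\tau Q_{u_\tau}(w).
\]
Hence $(u_\tau,\tau^{-k}\lambda\circ M_u(t_1)\circ\delta_\tau)\in\cS$. The claim follows on letting $\tau\to0$.

\textbf{Step 2}: Suppose that the lemma fails, and let $X:=p(t_0)$. By Step~1, we have $(X,\nu)\in\cS$ for some nonzero $\nu$ in some $V_k^*$. Choose such a pair with $k$ minimal, and apply Step~1 to it with $t_1=1/2$. By minimality, $\nu\circ e^{-\ad_X/2}$ has no component of degree less than $k$. So $\nu\circ\ad_X=0$. Also $k\geq2$, because $\nu(\int w)=\nu(L_Xw)=0$ for all $w$. For $\varphi\in\cD$, \eqref{hess} now gives
\begin{equation}\label{local}
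\nu(Q_X(D^{k-1}\varphi))=\frac12\int_0^1B(\varphi,D^{k-1}\varphi).
\end{equation}

Since $X$ is quadratically pliable, neither $B$ nor $-B$ is symmetric and positive semidefinite. Let $\chi\neq0$ be a scalar bump function on $(0,1)$. If $k=2j+1$, then $B$ is symmetric and indefinite. For $\varphi=\chi Y$, the value of \eqref{local} is
\[
\tfrac12(-1)^jB(Y,Y)\int(D^j\chi)^2.
\]
If $k=2j+2$, then $B$ is skew-symmetric and nonzero. For $\varphi=\chi Y+\chi'Z$, the value is
\[
(-1)^{j+1}B(Y,Z)\int(D^{j+1}\chi)^2.
\]
In both cases we can choose $Y$ and $Z$ to make it positive. Functions with disjoint supports are orthogonal for the form \eqref{local}. Taking $n+1$ bump functions with disjoint supports contradicts $(X,\nu)\in\cS$.
\end{proof}

\subsection{A Uniform Open Mapping Estimate}

\begin{proposition}\label{open}
Let $p$ be as in Lemma~\ref{index}. There are $C,\eta>0$ such that, whenever $\|u-p\|_{L^1}\leq\eta$ and $|z|\leq\eta$, some $w\in\cD$ satisfies
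\[
\cE_u(w)=z\qquad\text{and}\qquad\|w\|\leq C|z|^{1/2}.
\]
\end{proposition}
\begin{proof}
We first find a finite dimensional space $W\subseteq\cD$ and $c,\eta_0>0$ with the following property. For $\|u-p\|_{L^1}\leq\eta_0$ and $|\lambda|=1$, there is $e\in W$ with $\|e\|=1$ such that either
\[
\text{(i)}\ \ \lambda(L_ue)\geq c,\qquad\text{or}\qquad\text{(ii)}\ \ L_ue=0\ \text{ and }\ \lambda(Q_u(e))\geq c.
\]
Fix a unit covector $\lambda_0$. If $\lambda_0\circ L_p\neq0$, then (i) holds for $(u,\lambda)$ near $(p,\lambda_0)$, with fixed $e$ and $c$. Otherwise, Lemma~\ref{index} gives a subspace of dimension $n+1$ on which $\lambda\circ Q_u$ is uniformly positive definite for $(u,\lambda)$ near $(p,\lambda_0)$. This subspace meets $\ker L_u$ nontrivially, so (ii) holds. Compactness of the unit sphere in $\g^*$ now gives $W$, $c$ and $\eta_0$.

Let $\|u-p\|_{L^1}\leq\eta_0$, let $z\neq0$ be small, and take $\lambda=\langle z/|z|,\cdot\rangle$. Put $y:=L_ue$ in case (i) and $y:=Q_u(e)$ in case (ii). Then $\lambda(y)\geq c$, and $|y|\leq\Lambda$ for a constant $\Lambda>c$. With $\tau:=c|z|/\Lambda^2$ we get
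\[
|z-\tau y|^2\leq|z|^2-2\tau c|z|+\tau^2\Lambda^2=(1-c^2/\Lambda^2)|z|^2.
\]
Take $w:=\tau e$ in case (i) and $w:=\sqrt\tau\,e$ in case (ii). By \eqref{expansion}, $\cE_u(w)=\tau y+O(|z|^{3/2})$. Hence
\[
z':=\cE_u(w)^{-1}\cdot z=z-\tau y+O(|z|^{3/2}).
\]
So there are constants $q<1$ and $C_0$ such that, for all small enough $z$,
\[
E(u+w)\cdot z'=E(u)\cdot z,\qquad |z'|\leq q|z|,\qquad\|w\|\leq C_0|z|^{1/2}.
\]
Repeat this step with $(u+w,z')$ in place of $(u,z)$, stopping if $z'=0$. The norms of the successive corrections sum to at most $C_0|z|^{1/2}/(1-\sqrt q)$. If $\eta$ is small, all the controls therefore stay within $\eta_0$ of $p$. The sum of the corrections converges in $W$ and is the required $w$.
\end{proof}

\subsection{Proof of Sufficiency}

\begin{lemma}\label{dual}
There is $C=C(\G,m)$ with the following property. Let $p$ be a polynomial control of degree at most $m-1$, and let $y\in\g$ and $\alpha,\beta\geq0$ satisfy
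\[
|\mu(y)|\leq\alpha|\mu|_p+\beta|\mu|\quad\text{for all }\mu\in\g^*.
\]
Then some $w\in\cD$ satisfies $\|w\|\leq C\alpha$ and $|y-L_pw|\leq\beta$.
\end{lemma}
\begin{proof}
The entries of $M_p(t)$ are polynomials of degree at most $ms$. Let $\mathcal P$ be the space of $V_1$-valued polynomials of degree at most $ms$. Fix a nonzero bump function $\chi\geq0$ on $(0,1)$ and put $W:=\chi\mathcal P$. The map
\[
f\mapsto\max\Big\{\int_0^1\langle f,w\rangle:\ w\in W,\ \|w\|\leq1\Big\}
\]
is a norm on $\mathcal P$, hence equivalent to the supremum norm. So $|\mu|_p\leq C\max\{\mu(L_pw):w\in W,\ \|w\|\leq1\}$. By the hypothesis, no covector separates $y$ from the compact convex set $\{L_pw+z:w\in W,\ \|w\|\leq C\alpha,\ |z|\leq\beta\}$. Thus $y$ belongs to this set.
\end{proof}

\begin{proposition}\label{sufficiency}
Let $F$ be a horizontal Whitney field satisfying the $A/V$ condition. If $\G$ is quadratically pliable or $F$ satisfies $(*)$, then $F$ extends to a $C^m$ horizontal curve.
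\end{proposition}
\begin{proof}
By Lemma~\ref{glue}, it suffices to show that every sequence of distinct gaps $(a,b)$ has a subsequence along which $\rho(a,b)\to0$. We use the notation \eqref{normal} and suppress the index of the sequence. Note that $h\to0$. Passing to a subsequence, assume that $a\to a_*\in K$ and that the polynomials $p$ converge to a polynomial $p_*$.

Let $w_0$ be the polynomial of degree at most $2m-1$ satisfying \eqref{bdry}. Since $F$ is a Whitney field, $\|w_0\|=o(\theta)$. Choose $\epsilon\to0$ such that $\|w_0\|\leq\epsilon\theta$ and \eqref{AVn} holds. Then
\[
|\mu(\hat A-L_pw_0)|\leq2\epsilon\theta|\mu|_p+\epsilon\theta^2|\mu|\quad\text{for all }\mu\in\g^*.
\]
Lemma~\ref{dual} gives $w_1\in\cD$ with $\|w_1\|\leq C\epsilon\theta$ and $|\hat A-L_p(w_0+w_1)|\leq\epsilon\theta^2$. Set
\[
u:=p+w_0+w_1,\qquad z:=\cE_p(w_0+w_1)^{-1}\cdot\hat A.
\]
Then $\|u-p_*\|\to0$, and $|z|\leq C\epsilon\theta^2$ by \eqref{expansion}. It remains to find $w_2\in\cD$ with $\cE_u(w_2)=z$ and $\|w_2\|=o(\theta)$. Indeed, $w=w_0+w_1+w_2$ then satisfies \eqref{bdry} and $\cE_p(w)=\hat A$, so it defines a bridge of cost $\|w\|/\theta\to0$.

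\textbf{Case 1}: $\G$ is quadratically pliable. If $p_*\neq0$, then Proposition~\ref{open} applies to $p_*$ and gives $w_2$ with $\|w_2\|\leq C\sqrt\epsilon\,\theta$. If $p_*=0$, then $\theta=1-\max|p|\to1$, and Lemma~\ref{chow} gives $w_2$ with $\|w_2\|\to0$.

\textbf{Case 2}: $F$ satisfies $(*)$. Then $P_{a_*}'(t)=(t-a_*)^jX+O(|t-a_*|^{j+1})$ for some $0\leq j\leq m-1$ and some quadratically pliable $X\neq0$. Let $d:=\max_{t\in[a,b]}|t-a_*|$. We have $d\to0$, and $h\leq d$ because $a_*\notin(a,b)$. As $F$ is a Whitney field, $P_a'-P_{a_*}'=o(d^{m-1})$ on $[a,b]$. Hence
\[
P_a'(t)=(t-a_*)^jX+o(d^j)\quad\text{on }[a,b],
\]
and $\sigma$ is comparable to $hd^j$. It follows that $p_*$ is nonzero and takes values in $\R X$. Proposition~\ref{open} applies as before.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{The Case of Step $2$}

\begin{proof}[Proof of Theorem~\ref{main2}]
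Since $\G$ is quadratically pliable, we only need to check that \eqref{AV2} is equivalent to the $A/V$ condition for Whitney fields. Write $\lambda=\lambda_1+\lambda_2$ with $\lambda_i\in V_i^*$, and identify $V_1^*$ with $V_1$. Then
\[
\big(\lambda\circ\Ad(T_a(b)^{-1}\cdot T_a(t))\big)|_{V_1}=\lambda_1+J_{\lambda_2}(P_a(t)-P_a(b)).
\]
This is a polynomial in $t$ of degree at most $m$. By equivalence of norms after rescaling to $[0,1]$, its maximum on $[a,b]$ is comparable to $|\lambda_1|+\int_a^b|J_{\lambda_2}P_a'|$. Since $h^m\leq\sigma$, it follows that $V(a,b;\lambda)$ is comparable to $h^m|\lambda_1|+\mathcal V(a,b;\lambda_2)$.

For a Whitney field, $\pi_1A(a,b)=\pi_1F(b)-P_a(b)=o(h^m)$. The group law gives
\[
\pi_2A(a,b)=\mathcal A(a,b)-\tfrac12[P_a(b)-P_a(a),\pi_1A(a,b)].
\]
The value of $\lambda_2$ on the last bracket is at most $|\pi_1A(a,b)|\int_a^b|J_{\lambda_2}P_a'|$ in absolute value. This is $o(\mathcal V(a,b;\lambda_2))$ uniformly in $\lambda_2$, so the two conditions are equivalent.
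\end{proof}

\section{Nonexistence of Algebraic Criteria}\label{obstr}

\subsection{Criteria on Pairs of Jets}
Up to left translation, the restriction of a horizontal jet to $\{a,b\}$ is determined by
\[
\big(a,\ b,\ P_a',\ P_b',\ F(a)^{-1}\cdot F(b)\big),
\]
which is a point of a finite dimensional vector space.

\begin{definition}
A \emph{criterion} for $(\G,m)$ is a function $\Phi\geq0$ of these data with the following property. A horizontal Whitney field of order $m$ on a compact set $K$ extends to a $C^m$ horizontal curve if and only if $\Phi\to0$ uniformly as $b-a\searrow0$ with $a,b\in K$.
\end{definition}

By Lemma~\ref{glue}, $\rho$ is always a criterion. The supremum in Definition~\ref{AV} is semialgebraic by the Tarski--Seidenberg theorem. So every quadratically pliable group has a semialgebraic criterion.

Recall from \cite{vdD} that an expansion of the real field is \emph{o-minimal} if every definable subset of $\R$ is a finite union of points and intervals. The sets definable in the real field itself are the semialgebraic sets. Recall also from \cite[Proposition~3.7]{JS} that $\G$ is \emph{pliable} if and only if, for each $X\in V_1$, the map $w\mapsto E(X+w)$ is open at $0$ on the space of continuous controls with $w(0)=0$.

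\begin{theorem}\label{wild}
Let $\mathbb F_{r,s}$ be the free Carnot group of step $s$ with $r\geq3$ generators.
\begin{enumerate}
\item If $s\geq3$ and $m\geq2$, then no criterion for $(\mathbb F_{r,s},m)$ is semialgebraic.
\item If $s\geq5$ and $m\geq1$, then no criterion for $(\mathbb F_{r,s},m)$ is definable in an o-minimal expansion of the real field.
\item There is a pliable Carnot group $\G$ of step $3$ such that, for every $m\geq3$, no criterion for $(\G,m)$ is semialgebraic.
\end{enumerate}
\end{theorem}

We will show that the logarithm in (1) and (3), and the set of integers in (2), can be defined from any criterion.

\subsection{What a Criterion Detects}
Let $\Phi$ be a criterion, and fix a $V_1$-valued polynomial $R$ of degree at most $m$. For $A\in[\g,\g]$, consider a horizontal jet on $\{v,v+h\}$ with $P_v=P_{v+h}=R$ and discrepancy $A$. We denote the corresponding values of $\Phi$ and $\rho$ by $\Phi(v,h,A)$ and $\rho(v,h,A)$.

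A \emph{family} is a map $A:(-1,0)\times(0,1)\to[\g,\g]$ such that $A(v,h)=o(h^m)$ as $h\to0$ for each $v$. We call it \emph{accepted} if
\[
\limsup_{v\nearrow0}\ \limsup_{h\searrow0}\ \Phi(v,h,A(v,h))=0.
\]

\begin{lemma}\label{detect}
Let $A$ be a family.
\begin{enumerate}
\item If $\rho(v,h,A(v,h))\to0$ as $h\to0$ for each $v$, then $A$ is accepted.
\item If $A$ is accepted, then $\rho(v_j,h_j,A(v_j,h_j))\to0$ for some sequences $v_j,h_j\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise there are $c>0$ and disjoint intervals $[v_j,v_j+h_j]$, converging to $0$ from the left, for which $\Phi\geq c$ and $\rho<1/j$. On each of them, replace $R$ by the projection of a bridge of cost less than $1/j$. The resulting curve is $C^m$. Any lift of it is a $C^m$ horizontal curve whose jet on $\{0\}\cup\bigcup_j\{v_j,v_j+h_j\}$ violates the criterion.

(2) We separate the test intervals by much longer intervals on which the endpoint map is a submersion.

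\textbf{Step 1}: For every smooth control $u$, there are arbitrarily small $w\in\cD$ with $\int w=0$ such that $L_{u+w}(\cD)=\g$.

To see this, note that the image of $L_u$ is the span of the spaces $M_u(t)V_1$. The span of all $\Ad(g)V_1$, $g\in\G$, is an ideal containing $V_1$, so it equals $\g$. Hence $L_{u_1}$ is onto for any control $u_1$ whose trajectory visits a suitable finite set. We may choose $u_1$ with $E(u_1)=E(u)$, so that $\int(u_1-u)=0$. Approximating $u_1-u$ in $L^1$, we find $w\in\cD$ with $\int w=0$ and $f_1,\dots,f_n\in\cD$ such that $\det(L_{u+\tau w}f_1,\dots,L_{u+\tau w}f_n)\neq0$ at $\tau=1$. This determinant is a polynomial in $\tau$, so it is nonzero for all small $\tau\neq0$.

\textbf{Step 2}: Put $v_j:=-2^{-j}$, and let $I_j$ be the open middle third of $[v_j,v_{j+1}]$. By Step~1, there are $\phi_j\in C_c^\infty(I_j,V_1)$ with $\|\phi_j\|_{C^m}\leq1/j$ such that the endpoint map on $I_j$, restricted to smooth compactly supported perturbations, is a submersion at the control $(R+\phi_j)'$. Let $\Gamma$ be a lift of the $C^m$ curve $R+\sum_j\phi_j$.

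The inverse function theorem gives a neighborhood $U_j$ of $0$ in $[\g,\g]$ with the following property. For $g,g'\in U_j$, there is $\psi\in C_c^\infty(I_j,V_1)$ with $\|\psi\|_{C^m}\leq1/j$ such that some lift of $\pi_1\Gamma+\psi$ equals $g\cdot\Gamma$ to the left of $I_j$ and $g'\cdot\Gamma$ to the right. Here $\psi$ has compact support because $\pi_1g=\pi_1g'=0$.

Choose $h_j>0$ so small that, with $b_j:=v_j+h_j$ and $A_j:=A(v_j,h_j)$,
\[
b_j<\inf I_j,\qquad |A_j|\leq h_j^m/j,\qquad g_j:=\Gamma(b_j)\cdot A_j\cdot\Gamma(b_j)^{-1}\in U_{j-1}\cap U_j,
\]
where $U_0:=[\g,\g]$. Since $A$ is accepted, we can also arrange that $\Phi(v_j,h_j,A_j)\to0$. On $K:=\{0\}\cup\bigcup_j\{v_j,b_j\}$, let $F$ be the jet of $\Gamma$ at $0$ and at each $v_j$, and the jet of $g_j\cdot\Gamma$ at $b_j$. It is a horizontal Whitney field by Remark~\ref{sparse}, and its discrepancy on $\{v_j,b_j\}$ is $A_j$.

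\textbf{Step 3}: Let $K'\subseteq K$ contain $0$ and at most one of $v_j,b_j$ for each $j$. Then $F|_{K'}$ has a $C^m$ horizontal extension. Indeed, between $I_{j-1}$ and $I_j$ we follow $g_j\cdot\Gamma$ if $b_j\in K'$, and $\Gamma$ otherwise. We make the transitions inside the intervals $I_j$ by Step~2. The projection of this curve is $C^m$ and has the same jet at $0$ as $\pi_1\Gamma$. Its value at $0$ is $\Gamma(0)$, because $g_j\to0$.

Consider a sequence of pairs $a<b$ in $K$ with $b-a\to0$, none of the form $(v_j,b_j)$. It has a subsequence contained in a single set $K'$ as above, and $\Phi\to0$ along that subsequence. Since also $\Phi(v_j,h_j,A_j)\to0$, we conclude that $\Phi\to0$ uniformly on $K$. Hence $F$ extends, and $\rho(v_j,h_j,A_j)\to0$ by Lemma~\ref{glue}.
\end{proof}

\subsection{Proof of Theorem~\ref{wild}}
Let $e_1,\dots,e_r$ be the generators of $\mathbb F_{r,s}$, and let $x_1,\dots,x_r$ be the dual coordinates on $V_1$. We use two standard facts. First, every linear automorphism of $V_1$ extends to an automorphism of $\mathbb F_{r,s}$. Second, if $f$ is a polynomial on $V_1$ of degree less than $s$, then the integral $\int f\,dx_i$ along a horizontal curve starting at $0$ is a polynomial function of the endpoint. This holds because the endpoint encodes all iterated integrals of order at most $s$, see \cite{Ch}. Throughout the proof, $\kappa:=h^{m+1/4}$.

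\begin{proof}[Proof of (1)]
Take $R(t):=te_1+t^2e_2/2$, and let $g_0$ be the endpoint of the lift of $R|_{[0,1]}$ starting at $0$. Let $\alpha=\alpha_{v,h}$ be the automorphism given by
\[
e_1\mapsto h(e_1+ve_2),\qquad e_2\mapsto h^2e_2,\qquad e_i\mapsto\kappa e_i\quad(i\geq3).
\]
Then $\alpha R(\tau)=R(v+h\tau)-R(v)$. Let $\Xi$ be the intersection of $[\g,\g]$ with the ideal generated by $e_3,\dots,e_r$. For $\xi\in\Xi$ we have $\alpha\xi=O(\kappa)$, so $(v,h)\mapsto\alpha_{v,h}\xi$ is a family. The set $S$ of those $\xi\in\Xi$ whose family is accepted is definable from $\Phi$.

Given a bridge for $(v,h,\alpha\xi)$, translate its initial point to $0$, apply $\alpha^{-1}$ and substitute $t=v+h\tau$. We obtain a horizontal curve on $[0,1]$ from $0$ to $g_0\cdot\xi$, which we call the \emph{normalized bridge}. Define polynomials on $\mathbb F_{r,s}$ by
\[
H_0=\int x_3\,dx_1,\qquad H_1=\int x_3^2\,dx_1,\qquad H_2=\int x_3^2\,dx_2 .
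\]
We claim that, for every $c>0$,
\begin{equation}\label{log}
\inf\big\{(cH_1+H_2)(g_0\cdot\xi):\ \xi\in S,\ H_0(g_0\cdot\xi)=1\big\}=\frac1{\log(1+1/c)}.
\end{equation}
The right side is not a semialgebraic function of $c$, so this will prove (1).

Let $f\in C_c^\infty(0,1)$. The lift of $R+fe_3$ from $0$ ends at $g_0\cdot\xi$ for some $\xi\in\Xi$. It is the normalization of a bridge of cost $O(\kappa h^{-m})=o(1)$, so $\xi\in S$ by Lemma~\ref{detect}. Here $H_0=\int f$ and $cH_1+H_2=\int(c+\tau)f^2\,d\tau$. Letting $f$ approach the multiple of $1/(c+\tau)$ with integral $1$ in $L^2$ proves the inequality $\leq$ in \eqref{log}.

Conversely, let $\xi\in S$. Lemma~\ref{detect} gives a sequence of bridges with $h\to0$ and costs $\epsilon\to0$. Their controls differ from $R'$ by at most $\epsilon h^{m-1}$. The normalized bridges therefore satisfy
\[
x_1'=1+O(\epsilon h^{m-1}),\qquad x_2'=\tau+O(\epsilon h^{m-2}).
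\]
Since $m\geq2$, the errors tend to $0$. In particular $cx_1'+x_2'>0$ eventually, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
H_0^2\leq(cH_1+H_2)\int_0^1\frac{(x_1')^2}{cx_1'+x_2'}\,d\tau
\end{equation}
at their common endpoint $g_0\cdot\xi$. The integral tends to $\log(1+1/c)$, which proves \eqref{log}.
\end{proof}

\begin{proof}[Proof of (2)]
Take $R(t):=te_1$, and let $\alpha$ be given by $e_1\mapsto he_1$ and $e_i\mapsto\kappa e_i$ for $i\geq2$. For each $\xi\in[\g,\g]$, the map $(v,h)\mapsto\alpha\xi=O(\kappa)$ is a family. Let $S$ be the set of those $\xi$ whose family is accepted. Normalized bridges now run from $0$ to $e_1\cdot\xi$. Since $s\geq5$, the integrals
\[
H=\int\big((x_2-1)^2+x_3^2-1\big)^2\,dx_1,\qquad H'=\frac12\int x_2\,dx_3-x_3\,dx_2
\]
are polynomials on $\mathbb F_{r,s}$. We claim that
\[
\{H'(e_1\cdot\xi):\ \xi\in S,\ H(e_1\cdot\xi)=0\}=\pi\mathbb Z.
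\]
The left side is definable from $\Phi$, so this will prove (2).

Given $k\in\mathbb Z$, take a smooth loop $(x_2,x_3)$ that winds $k$ times around the circle $(x_2-1)^2+x_3^2=1$ and equals $(0,0)$ near $\tau=0$ and $\tau=1$. The lift of $\tau e_1+x_2e_2+x_3e_3$ from $0$ ends at a point $e_1\cdot\xi$ where $H=0$ and $H'=k\pi$. It is the normalization of a bridge of cost $O(\kappa h^{-m})$, so $\xi\in S$ by Lemma~\ref{detect}.

Conversely, let $\xi\in S$ with $H(e_1\cdot\xi)=0$. By Lemma~\ref{detect}, there is a normalized bridge with $x_1'>0$. Since $H=0$, its projection $(x_2,x_3)$ stays on the circle. This projection is a closed loop, so the signed area $H'$ lies in $\pi\mathbb Z$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\mathbb F:=\mathbb F_{3,3}$, whose third layer has dimension $8$. Let $\mathbb M$ be the product of eight copies of the step~$3$ group of Example~\ref{example}. Fix a linear isomorphism $\iota:V_3(\mathbb F)\to V_3(\mathbb M)$ and define
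\[
\G:=(\mathbb F\times\mathbb M)/\{(z,-\iota z):z\in V_3(\mathbb F)\}.
\]
This is a Carnot group of step $3$ that contains $\mathbb F$ as a subgroup. Its first layer is $V_1(\mathbb F)\oplus V_1(\mathbb M)$.

We first show that $\G$ is pliable. In a quadratically pliable group, for each $X\in V_1$ we can solve $\cE_X(w)=z$ with $w\in\cD$ and $\|w\|\to0$ as $z\to0$. This follows from Proposition~\ref{open} if $X\neq0$, and from Lemma~\ref{chow} if $X=0$. The property passes to products, so it holds in $\mathbb M$. It also holds in the step~$2$ group $\mathbb F/V_3(\mathbb F)$. Now fix $(X,X')\in V_1(\G)$ and a small element $(z_1,z_2)\in\mathbb F\times\mathbb M$. Choose a small $w$ with $\cE_X(w)=z_1\cdot z_3$ for some $z_3\in V_3(\mathbb F)$, which is then small. Next choose a small $w'$ with $\cE_{X'}(w')=z_2\cdot(-\iota z_3)$. In $\G$, the element $\cE_{(X,X')}(w,w')$ is the class of $(z_1,z_2)$. Hence $\G$ is pliable.

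Let $\Phi$ be a criterion for $(\G,m)$ with $m\geq3$. Define $R$, $\alpha$ and $\Xi$ inside $\mathbb F$ as in the proof of (1), and let $S$ be the set of $\xi\in\Xi$ accepted by $\Phi$. It suffices to prove \eqref{log} again. The inequality $\leq$ holds as before, since bridges in $\mathbb F$ are bridges in $\G$.

For the converse, let $\xi\in S$ and take bridges in $\G$ with $h\to0$ and costs tending to $0$. The two components of the control of such a bridge define curves from $0$ in $\mathbb F$ and in $\mathbb M$. These end at $\alpha(g_0\cdot\xi)\cdot z$ and $-\iota z$ for some $z\in V_3(\mathbb F)$. The curve in $\mathbb M$ has length $O(h^m)$, so $z=O(h^{3m})$. Normalize the curve in $\mathbb F$. It satisfies the same estimates on $x_1'$ and $x_2'$ as before, so \eqref{CS} holds at its endpoint $\alpha^{-1}(\alpha(g_0\cdot\xi)\cdot z)$. We have
\[
H_0\circ\alpha^{-1}=\frac{H_0}{\kappa h},\qquad H_1\circ\alpha^{-1}=\frac{H_1}{\kappa^2h},\qquad H_2\circ\alpha^{-1}=\frac{H_2-vH_1}{\kappa^2h^2}.
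\]
Hence the values of $H_0,H_1,H_2$ at that endpoint differ from their values at $g_0\cdot\xi$ by $O(h^{3m}\kappa^{-2}h^{-2})=O(h^{m-5/2})$. This tends to $0$, and passing to the limit in \eqref{CS} proves \eqref{log}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABCK} A.~Agrachev, B.~Bonnard, M.~Chyba and I.~Kupka, \emph{Sub-Riemannian sphere in Martinet flat case}, ESAIM Control Optim. Calc. Var. 2 (1997).
\bibitem{AL} A.~Agrachev and P.~Lee, \emph{Optimal transportation under nonholonomic constraints}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{AS} A.~Agrachev and Yu.~Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.
\bibitem{ASa} A.~Agrachev and A.~Sarychev, \emph{Abnormal sub-Riemannian geodesics: Morse index and rigidity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996).
\bibitem{BH} R.~Bryant and L.~Hsu, \emph{Rigidity of integral curves of rank $2$ distributions}, Invent. Math. 114 (1993).
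\bibitem{CPS} M.~Capolli, A.~Pinamonti and G.~Speight, \emph{A $C^m$ Lusin approximation theorem for horizontal curves in the Heisenberg group}, arXiv:1908.07624.
\bibitem{Ch} K.-T.~Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. 65 (1957).
\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{FS} G.~B.~Folland and E.~M.~Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.
\bibitem{JSS} F.~Jean, M.~Sigalotti and A.~Socionovo, \emph{A note on pliability and the openness of the multiexponential map in Carnot groups}, SIGMA (2026), 078.
\bibitem{JS} N.~Juillet and M.~Sigalotti, \emph{Pliability, or the Whitney extension theorem for curves in Carnot groups}, Anal. PDE 10 (2017), 1637--1661.
\bibitem{PSZ} A.~Pinamonti, G.~Speight and S.~Zimmerman, \emph{A $C^m$ Whitney extension theorem for horizontal curves in the Heisenberg group}, Trans. Amer. Math. Soc. 371 (2019).
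\bibitem{PSZ2} A.~Pinamonti, G.~Speight and S.~Zimmerman, \emph{Higher order Whitney extension and Lusin approximation for horizontal curves in the Heisenberg group}, arXiv:2310.06953.
\bibitem{R} L.~Rifford, \emph{Sub-Riemannian Geometry and Optimal Transport}, Springer, 2014.
\bibitem{SS} L.~Sacchelli and M.~Sigalotti, \emph{On the Whitney extension property for continuously differentiable horizontal curves in sub-Riemannian manifolds}, arXiv:1708.02795.
\bibitem{Sh} H.~Shibahara, \emph{A $C^m$ Whitney extension theorem for horizontal curves in free step $2$ Carnot groups}, arXiv:2308.01991.
\bibitem{SZ1} G.~Speight and S.~Zimmerman, \emph{A $C^{m,\omega}$ Whitney extension theorem for horizontal curves in the Heisenberg group}, arXiv:2204.03544.
\bibitem{SZ2} G.~Speight and S.~Zimmerman, \emph{Directional pliability, Whitney extension, and Lusin approximation for curves in Carnot groups}, arXiv:2505.14678.
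\bibitem{SZ3} G.~Speight and S.~Zimmerman, \emph{Quotient maps, pliability, and Lusin approximation in Carnot groups}, arXiv:2611.31017.
\bibitem{W} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.
\bibitem{Z1} S.~Zimmerman, \emph{The Whitney extension theorem for $C^1$, horizontal curves in the Heisenberg group}, J. Geom. Anal. 28 (2018), 61--83.
\bibitem{Z2} S.~Zimmerman, \emph{Whitney's extension theorem and the finiteness principle for curves in the Heisenberg group}, Rev. Mat. Iberoam. 39 (2023), 539--562.
\end{thebibliography}

\end{document}
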